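\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of De~Lellis and
Sz\'ekelyhidi on continuous periodic Euler flows with prescribed kinetic
energy. The flows obtained have zero pressure.
\end{abstract}

\title[A short construction of continuous Euler flows]
{A short construction of dissipative continuous Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

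\section{Introduction}

Let $\T^3=(\R/2\pi\Z)^3$. The purpose of this note is to give a simple proof
of the following result, due to De~Lellis and Sz\'ekelyhidi
\cite[Theorem 1.1]{DS13}.

\begin{theorem}\label{t:main}
For every smooth function $e:[0,1]\to(0,\infty)$ there exist
$v\in C(\T^3\times[0,1];\R^3)$ and $p\in C(\T^3\times[0,1])$ such that
\begin{equation}\label{e:Euler}
\left\{\begin{array}{l}
\partial_t v+\dv(v\otimes v)+\nabla p=0\\[4pt]
\dv v=0
\end{array}\right.
\end{equation}
holds distributionally on $\T^3\times(0,1)$ and
\begin{equation}\label{e:energy}
\int_{\T^3}|v|^2(x,t)\,dx=e(t)\qquad\text{for every }t\in[0,1].
\end{equation}
\end{theorem}

Our solutions have $p\equiv0$. The proof is self-contained and uses nothing
beyond linear algebra, the product rule and uniform convergence.

\subsection{Onsager's conjecture}
Classical solutions of \eqref{e:Euler} have constant kinetic energy.
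Onsager \cite{Onsager} predicted that among H\"older continuous solutions the
threshold for this conservation law is the exponent $\frac13$. For
conservation above the threshold see Eyink \cite{Eyink} and Constantin, E and
Titi \cite{CET}. Theorem~\ref{t:main} supplied the first continuous solutions
for which the law fails. The line of work which it opened led to Isett's proof
of the conjecture \cite{Isett}, and to solutions with prescribed energy and any
exponent below $\frac13$, constructed by Buckmaster, De~Lellis, Sz\'ekelyhidi
and Vicol \cite{BDSV}.

\subsection{Earlier constructions}
The proof in \cite{DS13} is an iteration in the spirit of Nash \cite{Nash}.
Each stage adds a superposition of Beltrami flows, selected by a geometric
lemma about lattice points on spheres. The new error is defined by an elliptic
inverse of the divergence and is controlled by Schauder and oscillatory
integral estimates, while a further inductive estimate steers the energy.
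Daneri and Sz\'ekelyhidi \cite{DaSz} later replaced Beltrami flows by Mikado
flows, and Isett and Oh \cite{IO} solved the divergence equation locally.
Streamlined accounts are given in \cite{Sz} and \cite[Section 5]{BV}; the
latter simplifies the argument by giving up \eqref{e:energy}.

Closest to this note are the schemes which, like that of Nash, treat one
component of the error at a time with one-dimensional oscillations. Isett and
Vicol \cite{IV} introduced such a scheme for active scalars and pointed out
that the idea applies to \eqref{e:Euler}. Tao and Zhang \cite{TZ} used it to
extend Theorem~\ref{t:main} to the Boussinesq system, retaining from
\cite{DS13} the geometric lemma, the inverse divergence and the energy
estimates. Luo and Xin \cite{LX} used it for the Prandtl system, where the
pressure is prescribed.

A softer technique is available if continuity is not required. In
\cite{DS09,DS10} the Euler equations are split into a linear system and a
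pointwise constraint, and plane wave solutions of the linear system are
localized by means of a potential. A particularly economical version appears in
the recent paper of Demmel and Wiedemann \cite[Lemma 4]{DW}. They use shear
waves and an explicit second order potential which preserves the generalized
energy, and their iteration converges in $L^2$.

\subsection{Comments on the proof}
We show that the softer technique is sufficient for Theorem~\ref{t:main}.

{\bf 1)}\, Adding a shear wave $f\xi$ to the velocity produces a term linear
in $f$ and the quadratic term $f^2\,\xi\otimes\xi$. In \cite{DW} the potential
accounts for the linear term. The error then drops by $f^2\,\xi\otimes\xi$,
which is a gain on average but not at the zeros of $f$. The main point here is
that the oscillating part of the quadratic term can be absorbed as well, and
that a single potential (Lemma~\ref{l:wave}) handles both terms. The gain
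becomes pointwise, and the iteration converges uniformly.

{\bf 2)}\, As a result no differential equation is solved along the way.
Lemma~\ref{l:wave} takes the place of the Leray projection, the inverse
divergence, and the Schauder and oscillatory integral estimates. We need no
mollification and no flow maps. The only quantity tracked from one step to the
next is the size of the error in the supremum norm.

{\bf 3)}\, No energy estimate is needed either. The profile $e$ is built into
the starting point, and all later corrections have zero spatial mean. Six
explicit vectors replace the geometric lemma.

{\bf 4)}\, The remaining ingredients are borrowed. The formulation with
divergence-free $4\times4$ matrices, subsolutions and potentials comes from
\cite{DS09,DS10}, and our potential is a variant of the classical Airy stress
function. The partition of unity in the velocity variable, with one Galilean
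phase for each piece, is from \cite{DS13}. Parallel waves of distinct
frequencies are used in \cite{IV,TZ}, and we treat the error caused by
freezing the velocity as in \cite{TZ}. Working with the largest component of
the error in a fixed basis of rank-one matrices follows \cite{LX}.

{\bf 5)}\, We make no attempt to control the growth of the frequencies. As in
\cite{DS13}, no H\"older exponent is claimed.

\section{Setup and plan of the paper}

We write $z=(x,t)$ for the points of $\Omega:=\T^3\times[0,1]$, so that
$z_4=t$. Let $b_1,\dots,b_4$ be the standard basis of $\R^4$, and identify
$\R^3$ with the span of $b_1,b_2,b_3$. Accordingly, the space
$\Sym^{3\times3}$ of symmetric $3\times3$ matrices consists of those elements
of $\Sym^{4\times4}$ whose last row and column vanish. Vectors and matrices
carry the Euclidean norm, and $\|\cdot\|_0$ is the supremum norm on $\Omega$.
The symbol $\Div$ denotes the divergence in all four variables, taken row by
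row in the case of a matrix field. Setting $V=v+b_4$, the system
\eqref{e:Euler} with $p=0$ is exactly
\begin{equation}\label{e:spacetime}
\Div(V\otimes V)=0 .
\end{equation}

Let $\xi_1,\dots,\xi_6$ be the vectors
\[
b_1\pm b_2,\qquad b_1\pm b_3,\qquad b_2\pm b_3 .
\]
Each has length $\sqrt2$ and is orthogonal to one of $b_1,b_2,b_3$. The six
matrices $\xi_i\otimes\xi_i$ form a basis of $\Sym^{3\times3}$: the differences
within the three pairs span the off-diagonal matrices, and the sums span the
diagonal ones.

If $U\in\Sym^{4\times4}$ has $U_{44}=1$ and $V$ is its last column, then
$U-V\otimes V\in\Sym^{3\times3}$. Hence $U$ has a unique representation
\begin{equation}\label{e:coordinates}
U=V\otimes V+\sum_{i=1}^6 r_i\,\xi_i\otimes\xi_i,
\qquad V=v+b_4,\quad v\in\R^3,\quad r_i\in\R .
\end{equation}
We write $v=v(U)$ and $r_i=r_i(U)$. These are polynomials in the entries
of $U$.

\begin{definition}\label{d:sub}
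A \emph{subsolution} is a smooth map $U:\Omega\to\Sym^{4\times4}$ such that,
everywhere on $\Omega$,
\[
\Div U=0,\qquad U_{44}=1,\qquad r_i(U)>0\quad(i=1,\dots,6).
\]
Its \emph{defect} is the number $\delta(U):=\sum_{i=1}^6\|r_i(U)\|_0$.

A \emph{correction} is a smooth map $W:\Omega\to\Sym^{4\times4}$ such that
\[
\Div W=0,\qquad W_{44}=0,\qquad
\int_{\T^3}W(x,t)\,dx=0\quad\text{for all }t\in[0,1].
\]
\end{definition}

Note that the corrections form a vector space. The whole construction rests on
the following proposition.

\begin{proposition}\label{p:iterate}
For every subsolution $U$ there is a correction $W$ such that $U+W$ is a
subsolution and
\begin{align}
\delta(U+W)&\le\tfrac{12}{13}\,\delta(U),\label{e:defect}\\
\|v(U+W)-v(U)\|_0&\le3\sqrt{\delta(U)} .\label{e:increment}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let
\[
U^{(0)}:=b_4\otimes b_4+\frac{e(t)}{12(2\pi)^3}\sum_{i=1}^6\xi_i\otimes\xi_i .
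\]
This field does not depend on $x$ and its last column is constant, so
$\Div U^{(0)}=0$. Since $e>0$, it is a subsolution. Repeated use of
Proposition~\ref{p:iterate} gives subsolutions $U^{(q)}$, $q\ge0$, with
\begin{align*}
\delta(U^{(q)})&\le\left(\tfrac{12}{13}\right)^q\delta(U^{(0)}),\\
\|v(U^{(q+1)})-v(U^{(q)})\|_0
&\le3\left(\tfrac{12}{13}\right)^{q/2}\sqrt{\delta(U^{(0)})} .
\end{align*}
Thus $v(U^{(q)})$ converges uniformly to a continuous field $v$, and each
$r_i(U^{(q)})$ converges uniformly to $0$. By \eqref{e:coordinates},
$U^{(q)}\to V\otimes V$ uniformly on $\Omega$, where $V=v+b_4$. Therefore
\eqref{e:spacetime} holds in the sense of distributions, and $(v,0)$ solves
\eqref{e:Euler}. Finally, $U^{(q)}-U^{(0)}$ is a correction, so for every
$t\in[0,1]$
\[
\int_{\T^3}(1+|v|^2)\,dx=\lim_{q\to\infty}\int_{\T^3}\tr U^{(q)}\,dx
=\int_{\T^3}\tr U^{(0)}\,dx=(2\pi)^3+e(t).
\]
This is \eqref{e:energy}.
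\end{proof}

\subsection{Construction of $W$}
In Section~\ref{s:waves} we show that certain modulated plane waves are
uniformly close to corrections. In Section~\ref{s:maps} we write down a field
$\tilde U$ which has the pointwise properties required of $U+W$, but need not
be divergence-free. In Section~\ref{s:estimates} we check that $\tilde U-U$ is,
up to a small error, a finite sum of such plane waves. The two parameters
$\mu$ and $\lambda$ of the construction are fixed in
Section~\ref{s:conclusion}.

\section{Plane waves}\label{s:waves}

\begin{lemma}[Plane wave lemma]\label{l:wave}
Let $n\in\{b_1,b_2,b_3\}$ and $K=mn+\tau b_4$, where $m\in\Z\setminus\{0\}$
and $\tau\in\R$. Let $A:\Omega\to\Sym^{4\times4}$ be smooth and satisfy
\[
AK=0\quad\text{and}\quad A_{44}=0\qquad\text{on }\Omega .
\]
Then for every positive integer $\lambda$ there is a correction $W$ with
\[
\|A\cos(\lambda K\cdot z)-W\|_0\le\frac{C}{\lambda},
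\]
where $C$ depends only on $A$ and $K$.
\end{lemma}

\begin{proof}
Write $\theta=\lambda K\cdot z$ and $\partial_n=n\cdot\nabla$. Since
$\lambda m\in\Z$, the functions $\cos\theta$ and $\sin\theta$ are well defined
on $\Omega$. Set
\[
H:=-\frac{A\cos\theta}{(\lambda m)^2},\qquad h:=\Div H,
\]
and define the symmetric matrix field
\begin{equation}\label{e:potential}
W:=\partial_n^2H-\partial_nh\otimes n-n\otimes\partial_nh+(\Div h)\,n\otimes n .
\end{equation}
Taking the divergence term by term, we find
\[
\Div W=\partial_n^2h-\partial_n^2h-(\partial_n\Div h)\,n+(\partial_n\Div h)\,n=0 .
\]
Since $H_{44}=0$ and $n\cdot b_4=0$, we have $W_{44}=0$. The first three terms
in \eqref{e:potential} are spatial derivatives of periodic fields. The same is
true of each summand of
$\Div h=\sum_{\alpha,\beta}\partial_\alpha\partial_\beta H_{\alpha\beta}$,
apart from $\partial_t^2H_{44}$, which vanishes. Hence $W$ has zero spatial
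mean at all times, and it is a correction.

It remains to prove the estimate. By the product rule,
\[
\partial_n^2H=A\cos\theta+\frac{2\,\partial_nA}{\lambda m}\sin\theta
-\frac{\partial_n^2A}{(\lambda m)^2}\cos\theta
\]
and, because $AK=0$,
\[
h=-\frac{(\Div A)\cos\theta-\lambda AK\sin\theta}{(\lambda m)^2}
=-\frac{\Div A}{(\lambda m)^2}\cos\theta .
\]
The first identity gives $\|\partial_n^2H-A\cos\theta\|_0\le C/\lambda$. The
second shows that all first derivatives of $h$ are bounded by $C/\lambda$, and
hence so are the last three terms in \eqref{e:potential}.
\end{proof}

\section{The maps $f$ and $\tilde U$}\label{s:maps}

From now on $U$ is a fixed subsolution, $v$, $V$ and $r_i$ are the smooth
fields given by \eqref{e:coordinates}, and $\delta:=\delta(U)$. Relabel the
vectors $\xi_i$ so that $\|r_1\|_0$ is the largest of the numbers
$\|r_i\|_0$. Then
\begin{equation}\label{e:largest}
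\tfrac16\delta\le\|r_1\|_0\le\delta .
\end{equation}
Put $\xi:=\xi_1$ and let $n\in\{b_1,b_2,b_3\}$ be orthogonal to $\xi$.

\subsection{The oscillation $f$}
Fix $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi(s-j)^2=1$ for all
$s\in\R$. For instance, take $\varphi\in C_c^\infty((-1,1))$ positive on
$[-\frac12,\frac12]$ and divide it by $(\sum_j\varphi(\cdot-j)^2)^{1/2}$.
Given positive integers $\mu$ and $\lambda$, define for $j\in\Z$
\[
a_j:=\sqrt{r_1}\;\chi(\mu\,v\cdot n-j),\qquad
K_j:=(3j+1)\Big(n-\frac{j}{\mu}\,b_4\Big),
\]
and set
\begin{equation}\label{e:f}
f(z):=\sum_j a_j(z)\cos(\lambda K_j\cdot z).
\end{equation}
The amplitudes $a_j$ are smooth because $r_1>0$, and they do not depend on
$\lambda$. Since $v$ is bounded, all but finitely many of them vanish
identically, and all sums below are taken over the remaining indices. The
$j$-th wave travels in the direction $n$ with speed $j/\mu$, and
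\begin{equation}\label{e:speed}
\Big|v\cdot n-\frac j\mu\Big|\le\frac1\mu\qquad\text{wherever }a_j\ne0 .
\end{equation}
At each point at most two amplitudes are nonzero. Thus, by the choice of
$\chi$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:amplitudes}
\sum_ja_j^2=r_1,\qquad
|f\xi|\le|\xi|\sum_j|a_j|\le\sqrt2\,\sqrt{2r_1}\le2\sqrt\delta .
\end{equation}

\subsection{The target $\tilde U$}
We add $f\xi$ to the velocity and halve the coefficient $r_1$:
\begin{equation}\label{e:target}
\tilde U:=(V+f\xi)\otimes(V+f\xi)+\frac{r_1}{2}\,\xi\otimes\xi
+\sum_{i=2}^6r_i\,\xi_i\otimes\xi_i .
\end{equation}
Then $\tilde U_{44}=1$ and, by the uniqueness of the representation
\eqref{e:coordinates},
\begin{equation}\label{e:target_coordinates}
v(\tilde U)=v+f\xi,\qquad r_1(\tilde U)=\frac{r_1}2,\qquad
r_i(\tilde U)=r_i\quad(i\ge2).
\end{equation}

\section{Estimates on $\tilde U-U$}\label{s:estimates}

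Subtracting \eqref{e:coordinates} from \eqref{e:target} gives
\begin{equation}\label{e:split}
\tilde U-U=f\,(V\otimes\xi+\xi\otimes V)+\Big(f^2-\frac{r_1}2\Big)\,\xi\otimes\xi .
\end{equation}
In analogy with \cite{DS13} we call the two summands the \emph{transport part}
and the \emph{oscillation part}. Below, $C_\mu$ denotes constants which may
depend on $U$, $\chi$ and $\mu$, but not on $\lambda$.

\begin{lemma}[Transport part]\label{l:transport}
There is a correction $W'$ such that
\[
\|f\,(V\otimes\xi+\xi\otimes V)-W'\|_0\le\frac{4\sqrt\delta}{\mu}+\frac{C_\mu}{\lambda}.
\]
\end{lemma}

\begin{proof}
Let
\[
V_j:=V-\Big(v\cdot n-\frac j\mu\Big)n,\qquad
A_j:=a_j\,(V_j\otimes\xi+\xi\otimes V_j).
\]
Since $V_j\cdot n=j/\mu$ and $V_j\cdot b_4=1$, we have $V_j\cdot K_j=0$.
Moreover $\xi\cdot K_j=0$ and $\xi\cdot b_4=0$. Hence $A_jK_j=0$ and
$(A_j)_{44}=0$. As $3j+1\ne0$, Lemma~\ref{l:wave} applies to each of the
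finitely many pairs $(A_j,K_j)$, none of which depends on $\lambda$. Adding the
results, we obtain a correction $W'$ with
\[
\Big\|\sum_jA_j\cos(\lambda K_j\cdot z)-W'\Big\|_0\le\frac{C_\mu}\lambda .
\]
On the other hand, by \eqref{e:speed} and \eqref{e:amplitudes},
\[
\Big|f\,(V\otimes\xi+\xi\otimes V)-\sum_jA_j\cos(\lambda K_j\cdot z)\Big|
\le2|\xi|\sum_j|a_j|\,|V-V_j|\le\frac{4\sqrt\delta}\mu .\qedhere
\]
\end{proof}

\begin{lemma}[Oscillation part]\label{l:oscillation}
There is a correction $W''$ such that
\[
\Big\|\Big(f^2-\frac{r_1}2\Big)\,\xi\otimes\xi-W''\Big\|_0\le\frac{C_\mu}{\lambda}.
\]
\end{lemma}

\begin{proof}
Squaring \eqref{e:f} and using $\sum_ja_j^2=r_1$, we get
\begin{align*}
f^2-\frac{r_1}2
&=\frac12\sum_{j,l}a_ja_l\cos\big(\lambda(K_j+K_l)\cdot z\big)\\
&\quad+\frac12\sum_{j\ne l}a_ja_l\cos\big(\lambda(K_j-K_l)\cdot z\big).
\end{align*}
Each wave vector $K=K_j\pm K_l$ which occurs here has the form $mn+\tau b_4$,
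with $m=3(j+l)+2$ in the first sum and $m=3(j-l)$ in the second. In both cases
$m$ is a nonzero integer. The field $A=\frac12a_ja_l\,\xi\otimes\xi$ does not
depend on $\lambda$, and it satisfies $AK=0$ and $A_{44}=0$ because $\xi$ is
orthogonal to $n$ and $b_4$. We apply Lemma~\ref{l:wave} to each of these
finitely many terms and add the results.
\end{proof}

\section{Conclusion: Proof of Proposition \ref{p:iterate}}\label{s:conclusion}

The functions $r_i$ are continuous and positive on the compact set $\Omega$.
We can therefore fix $\varepsilon>0$ such that
\begin{equation}\label{e:epsilon}
\varepsilon<\tfrac12\min_{i}\min_\Omega r_i,\qquad
\tfrac{11}{12}\delta+6\varepsilon\le\tfrac{12}{13}\delta,\qquad
\varepsilon\le\sqrt\delta .
\end{equation}
By \eqref{e:amplitudes} and \eqref{e:target}, $\|\tilde U\|_0\le B$ for some
$B$ independent of $\mu$ and $\lambda$. Let $L\ge1$ be a common Lipschitz
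constant for the polynomial maps $v(\cdot)$ and $r_i(\cdot)$ on the compact
convex set
\[
\{M\in\Sym^{4\times4}:\ M_{44}=1,\ |M|\le B+1\}.
\]

Let $W:=W'+W''$ be the sum of the corrections from Lemmas~\ref{l:transport}
and~\ref{l:oscillation}. Then $U+W$ is smooth, symmetric and divergence-free,
and $(U+W)_{44}=1$. By \eqref{e:split},
\[
\|U+W-\tilde U\|_0\le\frac{4\sqrt\delta}{\mu}+\frac{C_\mu}\lambda .
\]
We choose first $\mu$ and then $\lambda$ so large that the right hand side is
at most $\min\{1,\varepsilon/L\}$. It follows that
\[
\|v(U+W)-v(\tilde U)\|_0\le\varepsilon,\qquad
\|r_i(U+W)-r_i(\tilde U)\|_0\le\varepsilon\quad(i=1,\dots,6).
\]
We now combine these bounds with \eqref{e:target_coordinates} and
\eqref{e:epsilon}. First, $r_i(U+W)\ge\frac12r_i-\varepsilon>0$ for every $i$,
so $U+W$ is a subsolution. Next, by \eqref{e:largest},
\[
\delta(U+W)\le\delta-\tfrac12\|r_1\|_0+6\varepsilon
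\le\tfrac{11}{12}\delta+6\varepsilon\le\tfrac{12}{13}\delta,
\]
which is \eqref{e:defect}. Finally, by \eqref{e:amplitudes},
\[
\|v(U+W)-v(U)\|_0\le\|f\xi\|_0+\varepsilon\le3\sqrt\delta,
\]
which is \eqref{e:increment}. This proves Proposition~\ref{p:iterate}, and with
it Theorem~\ref{t:main}. \qed

\end{document}
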